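\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Inverse scattering for internal waves in a 2D channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
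We study the recovery of the bottom of a two dimensional channel from internal waves observed at one end. A Lipschitz topography of any height and slope is shown to be determined by one scalar function on any set of frequencies of positive measure. This function can be either the reflection coefficient of the lowest vertical mode or the lowest-mode amplitude of the radiated internal tide. When all frequencies are available, the recovery is Lipschitz stable and is given by a globally convergent iteration. In contrast, no topography is determined by its full scattering matrices at finitely many subcritical frequencies. The main tool is a polarized form of the flux invariance that Li, Wang and Wunsch used for the direct problem.
\end{abstract}

\maketitle

\section{Introduction}

Small oscillations of a uniformly stratified fluid in a planar domain $\Omega$ have a stream function $\psi$ that obeys the Poincar\'e equation
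\[
(\pa_t^2\Delta+\pa_{x_2}^2)\psi=0
\]
and is constant along each component of $\pa\Omega$; see \cite{DWZ} and the references there. Our domain is a channel with a flat lid and an unknown bottom,
\[
\Omega:=\{x\in\RR^2\mid -h(x_1)<x_2<0\}.
\]
We call $h$ \emph{admissible} if it is positive and Lipschitz, equals $\pi$ on $(-\infty,0]$, and equals some constant $h_+$ near $+\infty$. The observer is in the flat region $x_1<0$. For $\psi=e^{i\lambda t}u(x)$ with $\lambda\in(0,1)$, the equation becomes
\begin{equation}\label{stationary}
(\pa_{x_1}^2-c^2\pa_{x_2}^2)u=0,\qquad c:=\sqrt{1-\lambda^2}/\lambda .
\end{equation}
We use the ray slope $c\in(0,\infty)$ as the frequency variable.

Li, Wang and Wunsch \cite{LWW} constructed the scattering matrix of \eqref{stationary} for smooth $h$ when the rays are steeper than the bottom. We address the inverse problem: do the waves that leave the channel determine $h$? At a single frequency they do not, since Maas \cite{Ma} found non-flat bottoms over which a tide of a given frequency radiates nothing. For more frequencies, the only results we know of come from linearizing about a flat bottom. We prove the following two statements about the nonlinear problem. Their precise forms are Theorems~\ref{t-unique} and~\ref{t-invisible}.

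\begin{theorema}
An admissible topography is determined by the reflection coefficient of the lowest mode on any set of frequencies of positive measure. It is also determined by the lowest-mode amplitude of the internal tide radiated to the left, on any such set.
\end{theorema}

\begin{theoremb}
Every admissible topography has infinitely many arbitrarily small perturbations that leave the whole scattering matrix and the whole radiated tide unchanged at a prescribed finite set of subcritical frequencies.
\end{theoremb}

Theorem A requires no smallness, and it uses one function of one variable to recover another. Theorem B shows that the set of frequencies cannot be taken finite, even if all modes are measured at both ends.

We now describe the measurements.

\begin{definition}
A slope $c$ is \emph{subcritical} for $h$ if $\|h'\|_{L^\infty}<c$. In that case the \emph{bounce map} is the increasing bi-Lipschitz map $b:\RR\to\RR$ given by
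\[
b\big(cx-h(x)\big)=cx+h(x).
\]
\end{definition}

A function $w$ on $\RR$ generates the solution
\[
u(x)=w(cx_1+x_2)-w(cx_1-x_2)
\]
of \eqref{stationary}. This solution vanishes on the lid, and it is constant on the bottom exactly when $w\circ b-w$ is constant. Following \cite{LWW}, we regard negative frequencies of $w$ as outgoing at the left end and positive frequencies as outgoing at the right end.

\begin{definition}\label{d-data}
Let $c$ be subcritical. The \emph{tide} is the function $\Phi\in H^{1/2}_{\loc}(\RR)$ with $\Phi\circ b=\Phi+2\pi$ and
\[
\Phi(\theta)=\theta+\sum_{k\ge1}a_ke^{-ik\theta}\quad(\theta\ll0),\qquad
\Phi(\theta)=\frac{\pi\theta}{h_+}+\sum_{k\ge0}a^+_ke^{ik\pi\theta/h_+}\quad(\theta\gg0).
\]
The \emph{echo} is the function $\Psi\in H^{1/2}_{\loc}(\RR)$ with $\Psi\circ b=\Psi$ and
\[
\Psi(\theta)=e^{i\theta}+\sum_{k\ge0}r_ke^{-ik\theta}\quad(\theta\ll0),\qquad
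\Psi(\theta)=\sum_{k\ge1}r^+_ke^{ik\pi\theta/h_+}\quad(\theta\gg0).
\]
Our two data functions are
\[
m_1(c):=ia_1,\qquad m_2(c):=-2r_1 .
\]
\end{definition}

At the left end, $\Phi$ and $\Psi$ generate the solutions
\[
2x_2-2i\sum_{k\ge1}a_ke^{-ikcx_1}\sin kx_2,\qquad
2i\Big(e^{icx_1}\sin x_2-\sum_{k\ge1}r_ke^{-ikcx_1}\sin kx_2\Big).
\]
The first is a depth-independent oscillating current together with the waves it radiates. The second is an incident lowest mode together with its reflections. Thus $-r_1$ is one entry of the scattering matrix of \cite{LWW}.

We show in \S\S\ref{s-flux}--\ref{s-outgoing} that $\Phi$ and $\Psi$ exist and are unique. We also show that $m_1$ and $m_2$ are boundary values of functions in the Hardy space of $\{\Im c>0\}$, obtained by damping the fluid. At slopes that are not subcritical we define $m_j(c)$ by these boundary values, which exist almost everywhere. The \emph{impulse response} $\mu_j\in L^2(0,\infty)$ is then defined by
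\begin{equation}\label{impulse}
m_j(c)=\int_0^\infty\mu_j(\tau)e^{ijc\tau}\,d\tau,\qquad j=1,2.
\end{equation}

It is convenient to describe the bottom by its slope as a function of travel time. Let $X$ be the inverse of the map $x\mapsto\int_0^x\pi/h$, and put
\begin{equation}\label{beta}
D:=\frac{h\circ X}{\pi},\qquad \beta:=\frac{h'\circ X}{\pi},\qquad\text{so that}\quad X'=D,\quad D'=\beta D .
\end{equation}
Let $\cB(M,T)$ be the set of real measurable $\beta$ with $|\beta|\le M$ that vanish outside $[0,T]$. Since $X(0)=0$ and $D(0)=1$, \eqref{beta} gives a bijection between admissible topographies and the union of the sets $\cB(M,T)$. Objects attached to a second topography $\tilde h$ carry a tilde.

\begin{theorem}\label{t-unique}
Let $h,\tilde h$ be admissible, with $\beta,\tilde\beta\in\cB(M,T)$, and let $j\in\{1,2\}$.
\begin{enumerate}
\item If $m_j=\tilde m_j$ on a subset of $(0,\infty)$ of positive measure, then $h=\tilde h$.
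\item There is a constant $C$, depending only on $M$ and $T$, such that
\[
\|h-\tilde h\|_{L^\infty}+\|\beta-\tilde\beta\|_{L^2}\le C\|m_j-\tilde m_j\|_{L^2(0,\infty)} .
\]
\item For each $\tau_0>0$, we have $\mu_j=\tilde\mu_j$ on $(0,\tau_0)$ if and only if $\beta=\tilde\beta$ on $(0,\tau_0)$.
\item Let $\mathcal Pg:=\mathbf 1_{[0,T]}\max(-M,\min(M,g))$, and let $\mu_j[\beta^n]$ denote the impulse response of $\beta^n$. For every $\beta^0\in\cB(M,T)$, the iterates
\[
\beta^{n+1}:=\mathcal P\big(\beta^n+\mu_j-\mu_j[\beta^n]\big)
\]
satisfy $\|\beta^n-\beta\|_{L^2}\le C2^{-n}$.
\end{enumerate}
\end{theorem}

If the set in (1) consists of slopes subcritical for both topographies, then the data are the coefficients of Definition~\ref{d-data} and no limit is involved. Taking $\tilde h\equiv\pi$ shows that \emph{every non-flat bottom radiates an internal tide, and reflects the lowest mode, at almost every frequency}. The exceptional frequencies can nevertheless include any given finite set.

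\begin{theorem}\label{t-invisible}
Let $h$ be admissible and let $c_1,\dots,c_N$ be subcritical for $h$. There are an open interval $I$ and numbers $\ell_1,\dots,\ell_N>0$ with the following property. If $\phi\in C_c^\infty(I;\RR)$, $|\phi|<h_+$ and $|\phi'|<\min_lc_l$, then
\begin{equation}\label{bumps}
\tilde h:=h+\sum_{S\subset\{1,\dots,N\}}(-1)^{|S|}\phi(\,\cdot-\ell_S),\qquad \ell_S:=\sum_{l\in S}\ell_l,
\end{equation}
is admissible, and the summands have disjoint supports. Each $c_l$ is subcritical for $\tilde h$. At each $c_l$ there is a bi-Lipschitz map $\chi:\RR\to\RR$, equal to the identity outside a compact set, with $\chi\circ\tilde b=b\circ\chi$.
\end{theorem}

The map $w\mapsto w\circ\chi$ takes the solutions for $h$ onto the solutions for $\tilde h$ without changing them at either end. This gives Theorem B.

We do not decide what happens for infinite sets of frequencies of measure zero. Vertical walls and non-uniform stratification are also outside the scope of our proofs.

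\subsection{Relation to earlier work}
In the weak-topography theory of Bell \cite{Be} and Llewellyn Smith--Young \cite{LY}, the radiated amplitudes are values of the Fourier transform of the bottom. In our notation that approximation reads $\mu_j\approx\beta$, and the linearized inverse problem is solved by Fourier inversion. Proposition~\ref{p-main} below says that, in a suitably weighted norm, the same approximation controls \emph{differences} of arbitrarily large topographies. The functional equation for $w$ goes back at least to Manton--Mysak \cite{MM}. Wunsch--Wunsch \cite{WW} revisited the examples of Maas, chiefly in the weak-topography approximation, and related them to cloaking. For a flat bottom, the linearized version of \eqref{bumps} amounts to placing zeros in a Fourier transform. What Theorem~\ref{t-invisible} adds is exact cancellation at several frequencies at once.

For elliptic equations in waveguides and slabs, the geometry has been recovered from an entire operator-valued block of the scattering matrix \cite{IKL,CDIP}. For surface water waves, the bottom has been recovered from measurements on the free surface; see \cite{LR}. These results concern different equations and use more data than one matrix entry.

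Our method starts from the central idea of \cite{LWW}. The flux $\frac1i\int\bar w\,dw$ is unchanged by the bounce map, and it has opposite signs on positive and negative frequencies. (Its invariance on $H^{1/2}$ is also the basis of \cite{NS}.) We polarize the flux and apply it to solutions for two \emph{different} bottoms. It is then no longer conserved, and its defect is a Fourier--Laplace transform of $\beta-\tilde\beta$ up to a small error.

Several other ingredients are borrowed. Comparison identities of this type are standard since Alessandrini \cite{Al}. Continuation to complex frequency is used for internal waves by Hurley \cite{Hu} and in \cite{DWZ}. At complex slope our tide solves a conformal welding problem like the one defining complex rotation numbers \cite{BG}. Absorbing an error by a large exponential weight follows Bukhgeim--Klibanov \cite{BK}. Part (3) of Theorem~\ref{t-unique} is modelled on Simon's local Borg--Marchenko theorem \cite{Si}.

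\subsection{Some function spaces}
We give $\Sp=\RR/2\pi\ZZ$ the measure $dy/2\pi$ and set $\cC:=\RR_\tau\times\Sp_y$ and $\cC_T:=[0,T]\times\Sp$. For a function $g$ on $\cC$, we write $g_k(\tau)$ for its Fourier coefficients in $y$. Its norm in $L^2(\Sp)$ at fixed $\tau$ is $\|g(\tau)\|$, and its norm in $L^2(\cC)$ is $\|g\|$. Let $\Pi$ be the orthogonal projection of $L^2(\cC)$ onto $\mathring L^2(\cC):=\{g\mid g_0=0\}$.

The Hardy space $\mathcal H^2$ consists of the holomorphic functions on $\{\Im c>0\}$ that are uniformly bounded in $L^2$ on horizontal lines. These are the Fourier--Laplace transforms of functions in $L^2(0,\infty)$. They have boundary values almost everywhere, and those of a nonzero element vanish only on a null set \cite[Chapter 11]{Du}. Complex slopes are always written $c=\xi+i\kappa$.

\section{Characteristics and flux}\label{s-flux}

Throughout \S\S\ref{s-flux}--\ref{s-outgoing} we fix $\beta\in\cB(M,T)$.

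\subsection{Reduction to a cylinder}
Let $\sigma$ be the $2\pi$-periodic function equal to $y$ on $(-\pi,\pi)$. Its Fourier coefficients are
\begin{equation}\label{saw}
\sigma_0=0,\qquad \sigma_k=i(-1)^k/k\quad(k\ne0).
\end{equation}
The functional equation for $w$ will be replaced by a transport equation for the vector field
\[
\cL_c:=\pa_\tau-\big(c+\beta(\tau)\sigma(y)\big)\pa_y ,
\]
in which the frequency and the topography both enter linearly.

\begin{lemma}\label{l-theta}
Let $c$ be subcritical, and define $\Theta:\RR^2\to\RR$ by
\[
\Theta(\tau,y+2\pi n):=b^n\big(cX(\tau)+yD(\tau)\big),\qquad |y|\le\pi,\ n\in\ZZ.
\]
Then $(\tau,y)\mapsto(\tau,\Theta(\tau,y))$ is a locally bi-Lipschitz homeomorphism of $\RR^2$, and it carries $\cL_c$ to $\pa_\tau$.
\end{lemma}

\begin{proof}
At $y=\pm\pi$ we have $cX+yD=cX\pm h(X)$. By the definition of $b$, the formulas on adjacent strips therefore agree. The map $b$ is increasing and bi-Lipschitz, with $b(\theta)-\theta\ge2\inf h>0$. Hence $\Theta$ is locally Lipschitz, $\pa_y\Theta$ is locally bounded below, and each $\Theta(\tau,\cdot)$ is onto. This proves the first claim.

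On the strip $|y|<\pi$, \eqref{beta} gives $\pa_\tau\Theta=(c+\beta y)D$ and $\pa_y\Theta=D$. So $\cL_c$ becomes $\pa_\tau$ there. The same holds on the other strips, because replacing the coordinate $\theta$ by $b^n(\theta)$ does not change $\pa_\tau$.
\end{proof}

We record that $\Theta(\tau,y+2\pi)=b(\Theta(\tau,y))$, and that for $|y|\le\pi$
\begin{equation}\label{ends}
\Theta(0,y)=y,\qquad \Theta(T,y)=cX(T)+yh_+/\pi .
\end{equation}

\subsection{Flux identities}
For $f,g\in H^{1/2}(\Sp)$ put
\[
\mathbf B(f,g):=\sum_{k}ik\,f_{-k}\,g_k,\qquad \mathbf F(f):=-i\mathbf B(\bar f,f)=\sum_kk|f_k|^2 .
\]
For Lipschitz functions, $\mathbf B(f,g)=\frac1{2\pi}\int f\,dg$.

\begin{lemma}\label{l-real}
At a subcritical slope there is at most one tide and at most one echo.
\end{lemma}

\begin{proof}
This is the flux argument of \cite{LWW}, carried out in $H^{1/2}$. Let $w$ be the difference of two tides or of two echoes, so that $w\circ b=w$. Then $f:=w\circ\Theta(0,\cdot)$ and $g:=w\circ\Theta(T,\cdot)$ lie in $H^{1/2}(\Sp)$. Moreover $f=g\circ\varphi$ for an orientation preserving bi-Lipschitz homeomorphism $\varphi$ of $\Sp$.

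Composition with $\varphi$ preserves $\mathbf F$ on smooth functions, by a change of variables. It is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. By density, $\mathbf F(f)=\mathbf F(g)$.

The functional equation extends the expansions of Definition~\ref{d-data} to $\theta\le\pi$ and to $\theta\ge cX(T)-h_+$. By \eqref{ends}, $f$ has no positive frequencies and $g$ has no negative ones. So $\mathbf F(f)\le0\le\mathbf F(g)$, both vanish, and $w$ is constant. The constant is zero by the left expansion for tides and by the right expansion for echoes.
\end{proof}

The next lemma is the polarized form of the conservation of flux. It holds for complex slopes as well.

\begin{lemma}\label{l-flux}
Let $c\in\mathbb C$ and $F,G\in H^1(\cC_T)$, with $\cL_cG=0$. Then
\begin{align}
\mathbf B\big(F(T),G(T)\big)-\mathbf B\big(F(0),G(0)\big)&=\int_{\cC_T}(\cL_cF)\,\pa_yG,\label{polar}\\
\mathbf F\big(G(0)\big)-\mathbf F\big(G(T)\big)&=2\kappa\int_{\cC_T}|\pa_yG|^2 .\label{dissip}
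\end{align}
\end{lemma}

\begin{proof}
For smooth $F$ and $G$, Stokes' theorem shows that the left side of \eqref{polar} equals
\[
\int_{\cC_T}(\pa_\tau F\,\pa_yG-\pa_yF\,\pa_\tau G).
\]
Both expressions are continuous on $H^1\times H^1$ by the trace theorem, so they agree for all $F,G\in H^1$. Substituting $\pa_\tau G=(c+\beta\sigma)\pa_yG$ gives \eqref{polar}. For \eqref{dissip}, take $F=\bar G$ and use $\cL_c\bar G=-2i\kappa\,\pa_y\bar G$.
\end{proof}

\section{Outgoing solutions}\label{s-outgoing}

\subsection{Complex slopes}
Let $\Lambda$ be the self-adjoint operator on $\mathring L^2(\cC)$ that multiplies the Fourier component $e^{i(\omega\tau+ky)}$ by $\omega/k$. Multiplication by $\beta\sigma$ is bounded and symmetric, so
\[
A:=\Lambda-\Pi\beta\sigma
\]
is self-adjoint on $\mathring L^2(\cC)$ as well. The function $\beta\sigma$ itself lies in $\mathring L^2(\cC)$. For $\kappa>0$ we set
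\[
v:=(A-c)^{-1}(\beta\sigma),\qquad f:=\beta\sigma(1+v),\qquad L:=\langle v,\beta\sigma\rangle .
\]
Then $(\Lambda-c)v=\Pi f$, and the spectral theorem gives
\begin{equation}\label{spectral}
\Im L=\kappa\|v\|^2,\qquad \|v\|\le\frac{\|\beta\sigma\|}{\kappa},\qquad \int_\RR\|v\|^2\,d\xi=\frac{\pi\|\beta\sigma\|^2}{\kappa}.
\end{equation}
Define a function $U$ on $\cC$ by its Fourier coefficients:
\begin{equation}\label{Uk}
U_k(\tau):=\int_{-\infty}^\tau e^{ikc(\tau-s)}f_k(s)\,ds\quad(k\ge0),\qquad
U_k(\tau):=-\int_\tau^\infty e^{ikc(\tau-s)}f_k(s)\,ds\quad(k<0).
\end{equation}
Finally, put
\[
W:=c\tau+y+U,\qquad Z:=e^{iW}.
\]
These are the damped versions of the tide and the echo.

\begin{lemma}\label{l-complex}
The functions $W$ and $Z$ are continuous, lie in $H^1_{\loc}(\RR^2)$, and satisfy $\cL_cW=\cL_cZ=0$. We have $\pa_yU=v$, and
\begin{equation}\label{traces}
\begin{aligned}
U(0,y)&=\sum_{k\ge1}a_ke^{-iky},& U(T,y)&=L+\sum_{k\ge1}d_ke^{iky},\\
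Z(0,y)&=e^{iy}+\sum_{k\ge0}r_ke^{-iky},\quad& Z(T,y)&=\sum_{k\ge1}t_ke^{iky}.
\end{aligned}
\end{equation}
The coefficients satisfy $r_0=ia_1$, $r_1=ia_2-\frac12a_1^2$, and
\begin{gather}
\sum_{k\ge1}k\big(|a_k|^2+|d_k|^2\big)\le2\Im L,\label{areaW}\\
\sum_{k\ge1}k\big(|r_k|^2+|t_k|^2\big)+2\kappa\int_{\cC_T}|\pa_yZ|^2=1 .\label{areaZ}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Uk}, $(\pa_\tau-c\pa_y)U=f$. For $k\ne0$ the function $U_k$ is in $L^2(\RR)$, and a Fourier transform in $\tau$ gives $\pa_yU=(\Lambda-c)^{-1}\Pi f=v$. Hence $\pa_\tau U=cv+f\in L^2$ and $\cL_cU=\beta\sigma$. The last equation is equivalent to $\cL_cW=0$.

In the variable $z=y+i\tau$, the equation for $W$ reads
\[
\pa_{\bar z}W=\frac{i-\gamma}{i+\gamma}\,\pa_zW,\qquad\gamma:=c+\beta\sigma .
\]
The values of $\gamma$ lie in a compact subset of the upper half-plane, so the coefficient has $L^\infty$ norm less than $1$. By Morrey's theorem, every $H^1_{\loc}$ solution of such a Beltrami equation is continuous \cite[Chapter 5]{AIM}. The chain rule now gives $Z\in H^1_{\loc}$ and $\cL_cZ=0$. Note that $Z$ is periodic in $y$.

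Since $f$ vanishes for $\tau\notin[0,T]$ and $U_0(T)=L$, \eqref{Uk} gives
\[
U=\sum_{k\ge1}a_ke^{-ik(c\tau+y)}\quad(\tau<0),\qquad U=L+\sum_{k\ge1}d_ke^{ik(c(\tau-T)+y)}\quad(\tau>T).
\]
These are convergent power series in variables ranging over the unit disc. Exponentiating them and letting $\tau$ tend to $0$ or $T$ gives \eqref{traces} and the formulas for $r_0$ and $r_1$.

The two regions $\tau<0$ and $\tau>T$ contribute $\frac1{2\kappa}\sum k(|a_k|^2+|d_k|^2)$ to $\|v\|^2$. So \eqref{areaW} follows from \eqref{spectral}. The identity \eqref{areaZ} is \eqref{dissip} with $G=Z$.
\end{proof}

\begin{remark}
Put $u(X(\tau),x_2):=W(\tau,x_2/D)-W(\tau,-x_2/D)$. The two terms are annihilated by $\pa_{x_1}\mp c\pa_{x_2}$, respectively. So $u$ solves \eqref{stationary}, equals $0$ on the lid and $-2\pi$ on the bottom, and its radiated modes decay at both ends. It is thus the tide in a fluid where $\lambda$ has a negative imaginary part.
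\end{remark}

For $\kappa>0$ we define $m_1(c):=ia_1$ and $m_2(c):=-2r_1$ using \eqref{traces}.

\begin{lemma}\label{l-hardy}
The functions $m_1,m_2$ belong to $\mathcal H^2$ and satisfy $m_j(-\bar c)=\overline{m_j(c)}$.
\end{lemma}

\begin{proof}
The resolvent of $A$ is holomorphic in $c$, so $a_k=-\int_0^Te^{ikcs}f_{-k}(s)\,ds$ is holomorphic. By \eqref{areaW} and \eqref{spectral},
\[
\int_\RR|a_k|^2\,d\xi\le2\pi\|\beta\sigma\|^2 .
\]
Hence $a_1,a_2\in\mathcal H^2$. We claim that $|r_1|\le|a_1|+|a_2|$. If $|a_1|\le2$, this follows from the formula for $r_1$. Otherwise it follows from the bound $|r_1|\le1$ in \eqref{areaZ}. So $r_1\in\mathcal H^2$.

The antilinear map $g\mapsto\overline{g(\tau,-y)}$ anticommutes with $A$ and sends $\beta\sigma$ to $-\beta\sigma$. It therefore sends $v$ at slope $c$ to $v$ at slope $-\bar c$. This gives $a_k(-\bar c)=-\overline{a_k(c)}$, and the symmetry of $m_j$ follows.
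\end{proof}

In particular, the impulse responses in \eqref{impulse} exist and are real valued.

\subsection{Subcritical slopes}
We now check that the two definitions of $m_j$ agree.

\begin{lemma}\label{l-limit}
Let $c$ be subcritical. Then the tide and the echo exist, and $m_j(c+i\ep)$ tends to the number $m_j(c)$ of Definition~\ref{d-data} as $\ep\downarrow0$.
\end{lemma}

\begin{proof}
Let $G^\ep$ be either $W$ or $Z$ at the slope $c+i\ep$, where $0<\ep\le1$. Using Lemma~\ref{l-theta}, write
\[
G^\ep(\tau,y)=g^\ep(\tau,\Theta(\tau,y)).
\]
Then $g^\ep(\tau,b(\theta))-g^\ep(\tau,\theta)$ equals $2\pi$ in the case of $W$ and $0$ in the case of $Z$. Since $\cL_cG^\ep=i\ep\,\pa_yG^\ep$, for every bounded interval $J$ we have
\begin{equation}\label{drift}
\|g^\ep(T,\cdot)-g^\ep(0,\cdot)\|_{L^2(J)}\le C_J\,\ep\,\|\pa_yG^\ep\|_{L^2(\cC_T)} .
\end{equation}
For $Z$, the right side is $O(\sqrt\ep)$ by \eqref{areaZ}. For $W$, it is at most $C\ep+C(\ep\Im L)^{1/2}$ by \eqref{spectral}.

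We next bound $L$. Take $G^\ep=W$ and $J=(-\pi,\pi)$. By \eqref{ends} and \eqref{traces}, $g^\ep(0,\cdot)$ has mean zero on $J$. With $\varphi$ the inverse of $\Theta(T,\cdot)$,
\[
g^\ep(T,\theta)=L+(c+i\ep)T+\varphi(\theta)+\sum_{k\ge1}d_ke^{ik\varphi(\theta)} .
\]
By \eqref{areaW}, the last sum has $L^2(J)$ norm at most $C(\Im L)^{1/2}$. Averaging over $J$ and using \eqref{drift}, we obtain $|L|\le C+C|L|^{1/2}$. Thus $L$ stays bounded, and \eqref{drift} is $O(\sqrt\ep)$ in both cases.

By \eqref{areaW}, \eqref{areaZ} and $r_0=ia_1$, the functions $G^\ep(0,\cdot)$ and $G^\ep(T,\cdot)$ are now bounded in $H^{1/2}_{\loc}(\RR)$. Hence so are $g^\ep(0,\cdot)$ and $g^\ep(T,\cdot)$. Along a subsequence they converge weakly, and by \eqref{drift} they have the same limit $g$.

This limit satisfies the functional equation of the tide or of the echo. By \eqref{ends} and \eqref{traces}, it has the left expansion of Definition~\ref{d-data} on $[-\pi,\pi]$ and the right expansion on $\Theta(T,[-\pi,\pi])$. The functional equation carries these expansions to the two ends. So $g$ is a tide or an echo. By Lemma~\ref{l-real} it does not depend on the subsequence, and the Fourier coefficients converge as $\ep\downarrow0$.
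\end{proof}

\section{Recovery of the topography}

In this section all constants depend only on $M$ and $T$.

\subsection{Strong damping}
For large $\kappa$ the echo is close to the free wave $e^{i(c\tau+y)}$, in a sense that is square integrable in $\xi$. To state this, write
\begin{equation}\label{q}
\pa_yZ=ie^{i(c\tau+y)}(1+q),\qquad q:=e^{iU}(1+v)-1 .
\end{equation}

\begin{lemma}\label{l-damping}
There are $\kappa_0\ge1$ and $C$ such that for $\beta\in\cB(M,T)$, $\kappa\ge\kappa_0$, and $g=v$ or $g=q$,
\begin{equation}\label{small}
\int_\RR\int_0^T\big(\|g(\tau)\|^2+\|g(\tau)\|^4\big)\,d\tau\,d\xi\le\frac C\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Put $\|g\|_*:=\big(\int_\RR\|g(\tau)\|^4\,d\tau\big)^{1/4}$ and $K:=(\Lambda-c)^{-1}\Pi$. We first bound $K$ in this norm. As in \eqref{Uk},
\begin{equation}\label{kernel}
|(Kg)_k|\le\kappa^{-1}\,p_k*|g_k|,\qquad p_k(s):=|k|\kappa\,e^{-|k|\kappa|s|}\mathbf 1_{\{ks>0\}} .
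\end{equation}
Each $p_k$ is a probability density, so $|(Kg)_k|^2\le\kappa^{-2}p_k*|g_k|^2$. It is also dominated by an even kernel of integral $2$ that decreases in $|s|$. Hence, if $0\le\rho\in L^2(\RR)$ and $\rho^*$ is its Hardy--Littlewood maximal function,
\[
\int\|Kg(\tau)\|^2\rho(\tau)\,d\tau\le\frac2{\kappa^2}\int\|g(s)\|^2\rho^*(s)\,ds\le\frac C{\kappa^2}\|g\|_*^2\,\|\rho\|_{L^2}.
\]
By duality, $\|Kg\|_*\le C\kappa^{-1}\|g\|_*$. We also have $\|Kg\|\le\kappa^{-1}\|g\|$.

Now $v=K(\beta\sigma)+K(\beta\sigma v)$ and $|\beta\sigma|\le\pi M$. For large $\kappa$, the Neumann series for $v$ converges in both norms and gives $\|v\|_*\le2\|K(\beta\sigma)\|_*$. By \eqref{saw} and \eqref{kernel}, $|(K(\beta\sigma))_k|\le M/(|k|\kappa)$. So $\|K(\beta\sigma)(\tau)\|\le C/\kappa$ for all $\tau$, and
\[
\|v\|_*^4\le C\kappa^{-2}\|K(\beta\sigma)\|^2 .
\]
The last two statements of \eqref{spectral} hold equally for $K(\beta\sigma)=(\Lambda-c)^{-1}(\beta\sigma)$. Therefore
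\begin{equation}\label{four}
\|v\|_*\le C,\qquad\int_\RR\|v\|_*^4\,d\xi\le C\kappa^{-3}.
\end{equation}
Together with \eqref{spectral}, this proves \eqref{small} for $v$.

To treat $q$, we show that $U$ is uniformly bounded on $\cC_T$. Since $\sigma$ has mean zero, the zero mode satisfies
\[
|U_0(\tau)|\le\|\beta\sigma\|\,\|v\|\le C\|v\|\le C .
\]
For the other modes we use \eqref{Uk} and the inequality $\sum_{k\ne0}e^{-2|k|\kappa t}\le(\kappa t)^{-1}$. By the Cauchy--Schwarz inequality in $k$ and H\"older's inequality in $s$,
\[
\sum_{k\ne0}|U_k(\tau)|\le\int_0^T\frac{\|f(s)\|}{(\kappa|\tau-s|)^{1/2}}\,ds\le C\|f\|_*\le C .
\]
The last step uses \eqref{four}. Thus $|U|\le C$, and so $|q|\le C(|U|+|v|)$. Since $\pa_yU=v$, we have $\|U(\tau)\|\le|U_0(\tau)|+\|v(\tau)\|$. Hence
\[
\|q(\tau)\|\le C\big(\|v\|+\|v(\tau)\|\big),\qquad 0\le\tau\le T.
\]
As $\|v\|^4\le C\|v\|^2$, the estimate for $q$ follows from \eqref{spectral} and \eqref{four}.
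\end{proof}

\subsection{Comparison of two topographies}
We now apply the polarized flux identity to solutions for two different bottoms.

\begin{lemma}\label{l-compare}
Let $\beta,\tilde\beta\in\cB(M,T)$, $\kappa\ge\kappa_0$ and $j\in\{1,2\}$. Then
\begin{equation}\label{compare}
m_j(c)-\tilde m_j(c)=\int_0^T(\beta-\tilde\beta)(\tau)\,e^{ijc\tau}\big(1+E_j(\tau,c)\big)\,d\tau,
\end{equation}
where
\begin{equation}\label{HS}
\int_\RR\int_0^T|E_j(\tau,\xi+i\kappa)|^2\,d\tau\,d\xi\le\frac C\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{polar} for the vector field
\[
\tilde\cL_c=\cL_c+(\beta-\tilde\beta)\sigma\pa_y,
\]
with $G=\tilde Z$ and two choices of $F$. In both cases \eqref{traces} shows that $F(T)$ has no negative frequencies and $G(T)$ has only positive ones. So $\mathbf B(F(T),G(T))=0$.

For $j=1$, take $F=W-\tilde W=U-\tilde U$. Then $\tilde\cL_cF=(\beta-\tilde\beta)\sigma(1+v)$. By \eqref{traces}, only $k=1$ contributes to $\mathbf B(F(0),G(0))$, which equals $i(a_1-\tilde a_1)$. Using \eqref{q}, we get
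\[
-i(a_1-\tilde a_1)=i\int_0^T(\beta-\tilde\beta)e^{ic\tau}\int_{\Sp}\sigma e^{iy}(1+v)(1+\tilde q)\,\frac{dy}{2\pi}\,d\tau .
\]
Since $\sigma_{-1}=i$, this is \eqref{compare} with
\[
E_1:=-i\int_{\Sp}\sigma e^{iy}(v+\tilde q+v\tilde q)\,\frac{dy}{2\pi}.
\]

For $j=2$, take $F=Z$. Then $\tilde\cL_cF=(\beta-\tilde\beta)\sigma\pa_yZ$. Now only $k=\pm1$ contribute to $\mathbf B(F(0),G(0))$, which equals $i(r_1-\tilde r_1)$. Hence
\[
-i(r_1-\tilde r_1)=-\int_0^T(\beta-\tilde\beta)e^{2ic\tau}\int_{\Sp}\sigma e^{2iy}(1+q)(1+\tilde q)\,\frac{dy}{2\pi}\,d\tau .
\]
Since $\sigma_{-2}=-i/2$, this is \eqref{compare} with
\[
E_2:=2i\int_{\Sp}\sigma e^{2iy}(q+\tilde q+q\tilde q)\,\frac{dy}{2\pi}.
\]

With $g=v$ for $j=1$ and $g=q$ for $j=2$, the Cauchy--Schwarz inequality gives
\[
|E_j|^2\le C\big(\|g(\tau)\|^2+\|\tilde q(\tau)\|^2+\|g(\tau)\|^4+\|\tilde q(\tau)\|^4\big).
\]
So \eqref{HS} follows from Lemma~\ref{l-damping}.
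\end{proof}

Fix $j$. For $g\in L^2(0,\infty)$, put $\|g\|_\kappa:=\|e^{-j\kappa\tau}g\|_{L^2(0,\infty)}$.

\begin{proposition}\label{p-main}
There is $\kappa_1=\kappa_1(M,T)$ such that for all $\beta,\tilde\beta\in\cB(M,T)$ and all $\kappa\ge\kappa_1$,
\begin{equation}\label{main}
\big\|(\mu_j-\tilde\mu_j)-(\beta-\tilde\beta)\big\|_\kappa\le\tfrac12\|\beta-\tilde\beta\|_\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Let $g:=(\mu_j-\tilde\mu_j)-(\beta-\tilde\beta)$. By \eqref{impulse} and \eqref{compare},
\[
\int_0^\infty g(\tau)e^{ijc\tau}\,d\tau=\int_0^T(\beta-\tilde\beta)e^{ijc\tau}E_j(\tau,c)\,d\tau .
\]
Take the $L^2(d\xi)$ norm of both sides. By Plancherel's theorem, the left side has norm $\sqrt{2\pi/j}\,\|g\|_\kappa$. By the Cauchy--Schwarz inequality in $\tau$ and \eqref{HS}, the right side has norm at most $(C/\kappa)^{1/2}\|\beta-\tilde\beta\|_\kappa$. It remains to take $\kappa$ large.
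\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{t-unique}]
By \eqref{main}, for $\kappa\ge\kappa_1$,
\begin{equation}\label{twosided}
\tfrac12\|\beta-\tilde\beta\|_\kappa\le\|\mu_j-\tilde\mu_j\|_\kappa\le\tfrac32\|\beta-\tilde\beta\|_\kappa .
\end{equation}

(1) By Lemmas~\ref{l-hardy} and~\ref{l-limit}, $m_j-\tilde m_j$ is an element of $\mathcal H^2$ whose boundary values vanish on a set of positive measure. So it is zero, and $\mu_j=\tilde\mu_j$. Then \eqref{twosided} gives $\beta=\tilde\beta$, and hence $h=\tilde h$.

(2) Take $\kappa=\kappa_1$ in \eqref{twosided}. By Plancherel's theorem and the symmetry in Lemma~\ref{l-hardy},
\[
\|\beta-\tilde\beta\|_{L^2}\le2e^{j\kappa_1T}\|\mu_j-\tilde\mu_j\|_{L^2}=2e^{j\kappa_1T}\sqrt{j/\pi}\;\|m_j-\tilde m_j\|_{L^2(0,\infty)} .
\]
By \eqref{beta}, $|D-\tilde D|+|X-\tilde X|\le C\|\beta-\tilde\beta\|_{L^2}$ on $[0,T]$. At a point $x=X(\tau)$ with $0\le\tau\le T$, we have
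\[
|h(x)-\tilde h(x)|\le\pi|D(\tau)-\tilde D(\tau)|+\pi M|X(\tau)-\tilde X(\tau)| .
\]
Beyond $X(T)$ the function $h$ is constant, while $\tilde h$ varies by at most $\pi M|X(T)-\tilde X(T)|$. This gives the bound on $h-\tilde h$.

(3) A function $g\in L^2(0,\infty)$ vanishes almost everywhere on $(0,\tau_0)$ if and only if $\|g\|_\kappa=O(e^{-j\kappa\tau_0})$ as $\kappa\to\infty$. So the claim follows from \eqref{twosided}.

(4) The map $\mathcal P$ takes values in $\cB(M,T)$, fixes $\beta$, and is pointwise $1$-Lipschitz. Thus, by \eqref{main} with $\kappa=\kappa_1$,
\[
\|\beta^{n+1}-\beta\|_\kappa\le\big\|(\beta^n-\beta)-(\mu_j[\beta^n]-\mu_j)\big\|_\kappa\le\tfrac12\|\beta^n-\beta\|_\kappa .
\]
On functions supported in $[0,T]$, this norm is equivalent to the $L^2$ norm.
\end{proof}

\section{Invisible topographies}

The construction rests on one observation. Over a flat bottom, a narrow bump and the same bump with the opposite sign deflect rays by mutually inverse maps, at every subcritical slope.

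\begin{proof}[Proof of Theorem~\ref{t-invisible}]
Choose $R\ge0$ with $h=h_+$ on $[R,\infty)$, and let $p_l:=2h_+/c_l$. Choose $\ell_l$ to be a positive integer multiple of $p_l$ with $\ell_l>\ell_1+\dots+\ell_{l-1}$. The sums $\ell_S$ are then distinct. Let $\delta>0$ be smaller than every $p_l$ and every nonzero number of the form
\[
|\ell_S-\ell_{S'}|\qquad\text{or}\qquad\operatorname{dist}(\ell_S-\ell_{S'},p_l\ZZ).
\]
Put $I:=(R,R+\delta)$ and $I_S:=I+\ell_S$. The intervals $I_S$ are disjoint. Hence $\tilde h$ is admissible and every $c_l$ is subcritical for it. For fixed $l$, any two of the intervals $I_S+np_l$, $n\in\ZZ$, are either equal or disjoint.

Fix $l$ and write $c=c_l$, $p=p_l$ and $\eta=\tilde h-h$. We use the coordinate $s=(\theta+h_+)/c$ on the line. For $s\le R$ we have $\tilde b=b$. For $s\ge R$, the definition of the bounce map gives
\[
b(s)=s+p,\qquad \tilde b(s)=\Gamma(s)+p,\qquad \Gamma:=(\mathrm{id}+\eta/c)\circ(\mathrm{id}-\eta/c)^{-1}.
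\]
The map $\Gamma$ is the identity outside the intervals $I_S$ and preserves each of them. Identify $I_S$ with $I$ by translation, and put
\[
\Gamma_0:=(\mathrm{id}+\phi/c)\circ(\mathrm{id}-\phi/c)^{-1}:I\to I .
\]
Changing the sign of $\phi$ inverts $\Gamma_0$. So $\Gamma$ acts on $I_S$ as $\Gamma_0$ if $|S|$ is even, and as $\Gamma_0^{-1}$ if $|S|$ is odd.

We claim that $\tilde b^n=b^n$ on $[R,R+p)$ for all large $n$. If $s\in[R,R+p)$ lies in none of the intervals $I_S+np$, its orbit meets no bump and the claim is clear. Otherwise $s$ lies in one such interval $I'$, and $\tilde b^n(s)\in I'+np$ for all $n\ge0$. Let $\mathcal S$ be the collection of sets $S$ with $I_S=I'+np$ for some $n\in\ZZ$. Each such $n$ is nonnegative, because $s-p<R$. The orbit therefore visits each $I_S$ with $S\in\mathcal S$ exactly once, and it visits no other $I_S$.

Once the orbit has passed all the bumps, its position within the interval has been changed by $\Gamma_0^\nu$, where
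\[
\nu=\sum_{S\in\mathcal S}(-1)^{|S|}.
\]
Since $\ell_l\in p\ZZ$, adding or removing the element $l$ is an involution of $\mathcal S$. It reverses the sign of each term, so $\nu=0$. This proves the claim.

Finally, let $\chi:=\mathrm{id}$ on $(-\infty,R]$ and $\chi:=b^n\circ\tilde b^{-n}$ on $\tilde b^n([R,R+p])$ for $n\ge0$. These definitions agree at common endpoints, because $\tilde b(R)=b(R)=R+p$. They give $\chi\circ\tilde b=b\circ\chi$. By the claim, $\chi$ is the identity outside a compact set. It is pieced together from finitely many increasing bi-Lipschitz maps, so it is bi-Lipschitz.
\end{proof}

\end{document}
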